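\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{\textbf{ALGEBRAICALLY INTEGRABLE CONOIDS. MONODROMY OF LINEAR DEFORMATIONS OF CONVEX POLYNOMIALS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We study the unbounded version of Arnold's problem on domains whose volume function is algebraic. In spaces of even dimension, where no bounded smooth domain has this property, we find all convex polynomials whose epigraphs have it together with all their stabilizations or, equivalently, for every polynomial density. Up to adding squares, they are the polynomials of one variable and the rotation-invariant polynomials of an odd number of variables. The vanishing cycles of the linear deformation are shown to generate a root lattice, complex conjugation excludes the types $D$ and $E$, and the polynomial is recovered from the resulting family of branched coverings. In spaces of odd dimension, the asymptotic cone of every smooth unbounded convex integrable domain is proved to have odd dimension. If this cone is a ray, the domain is bounded by a paraboloid.

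\tableofcontents

\section{Introduction}

Let $\Upsilon\subset\R^{N+1}$ be a closed domain with smooth semi-algebraic boundary. Its {\em volume function} assigns to a hyperplane the volume of a bounded part of $\Upsilon$ lying on one side of it, whenever there is such a part. The domain is {\em algebraically integrable} if this function satisfies a non-trivial polynomial equation in the coefficients of the hyperplane. The first examples are due to Archimedes~\cite{Arch}: spheroids, the parabola, and the ``conoids'', that is, paraboloids and hyperboloids of revolution. Newton (\cite{New}, Lemma~XXVIII) showed that no smooth plane oval is integrable, and V.~I.~Arnold asked what happens in higher dimensions (\cite{ArP}, Problems 1987-14, 1988-13, 1990-27).

For bounded convex domains the answer is now known. V.~A.~Vassiliev~\cite{V15} proved that no bounded smooth domain in a space of even dimension is integrable. J.~Shan~\cite{Sh}, using~\cite{KMY}, proved that in odd dimensions the only smooth convex integrable bodies are ellipsoids.

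Much less is known about unbounded domains, and the parabola shows that the answer must be different. M.~Agranovsky~\cite{Ag} characterized the paraboloid by the polynomiality of section volumes, assuming a point of high-order contact with a paraboloid. N.~M.~Artemov~\cite{Art} found obstructions to integrability near asymptotic hyperplanes at which the boundary has an isolated boundary singularity at infinity. These obstructions do not apply to the most direct generalization of the parabola, the graph of a polynomial, because its part at infinity is a cone. The present work gives classification theorems for unbounded domains.

Let $f$ be a real polynomial on $\R^N$ with $f(w)/\|w\|\to\infty$ as $w\to\infty$. We call the domain $\{c\geqslant f(w)\}\subset\R^{N+1}$ the {\em conoid} of $f$. Every non-vertical hyperplane cuts off a bounded part of it. A conoid is {\em stably integrable} if the conoids of all stabilizations $f(w)+v_1^2+\dots+v_{2j}^2$, $j\geqslant0$, are algebraically integrable. This is the same as requiring that the cut-off mass be algebraic for every polynomial density (Proposition~\ref{moments}).

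\begin{theorem*}(see Sec.~\ref{main}) Let $N$ be odd, and let $f$ be a convex polynomial on $\R^N$ that is not affine on any line. The conoid of $f$ is stably integrable if and only if it is affinely equivalent to one of the domains
$$c\geqslant p(x_1)+|z|^2,\quad z\in\R^{N-1};$$
$$c\geqslant\varphi(|x|^2)+|z|^2,\quad x\in\R^k,\ z\in\R^{N-k},\ k\text{ odd},$$
where $p$ and $\varphi$ are polynomials of one variable.
\end{theorem*}

For instance, the domain $c\geqslant|x|^4$ is integrable in $\R^4,\R^6,\dots$. The theorem also covers many non-convex polynomials (Theorem~\ref{T1}). It implies that a convex polynomial outside the list has only finitely many integrable stabilizations (Corollary~\ref{fin}).

In spaces of odd dimension we need neither stabilizations nor a polynomial graph. The {\em asymptotic cone} of a convex domain consists of the directions of the rays contained in it.

\begin{theorem*}(see Sec.~\ref{odd}) Let $N$ be even, and let $\Upsilon\subset\R^{N+1}$ be an unbounded convex algebraically integrable domain containing no line. Then its asymptotic cone has odd dimension, and every odd dimension occurs. If this cone is a ray, then $\partial\Upsilon$ is an elliptic paraboloid.
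\end{theorem*}

The cone has dimension at most one exactly when the volume function is defined for almost all hyperplanes, as it is in Arnold's problem. Together with~\cite{Sh}, the theorem shows that in odd dimensions ellipsoids and paraboloids are the only smooth convex integrable domains of this kind.

The first theorem occupies Sec.~\ref{poly}--\ref{one}. Integrability makes the monodromy group of the linear deformation of $f$ a finite group containing reflections; this idea comes from~\cite{V15}. We then continue the real level set (the even Petrovsky cycle) to complex values of the parameters (Sec.~\ref{petr}). The action of complex conjugation on a level set without real points, studied by the method of~\cite{Ar71}, leaves only the root lattices $A_{h-1}$ with even $h$ (Sec.~\ref{conj}). Such a lattice defines a polynomial of one variable with the same critical values as the deformation of $f$. Liouville's theorem determines how it depends on the parameters, and $f$ is recovered by a Legendre transformation (Sec.~\ref{one}). Polynomiality of moments is used for rigidity in a related way by J.~Boman~\cite{Bo}. The second theorem combines an argument of Shan with the method of a theorem of Marcinkiewicz~\cite{Ma}.

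Two questions remain open here. We do not know whether the word ``stably'' can be omitted from the first theorem; for non-convex polynomials the two notions differ (Example~\ref{differ}). We also do not classify the integrable domains whose asymptotic cones have dimension three or more.

{\em Remarks.} We write $|x|^2=\sum x_i^2$ and $\xi\cdot x=\sum\xi_ix_i$ also for complex vectors, and $\|x\|$ for the Hermitian norm. A continuous function on an open semi-algebraic set satisfies a non-trivial polynomial equation if and only if it is semi-algebraic; we call such functions algebraic. The letter $C$ denotes positive constants, and $\Box$ closes a proof.

\section{Convex polynomials and their stabilizations}\label{poly}

Affine changes of $w$ and the addition of an affine function to $f$ are affine transformations of the conoid. They do not affect any of the properties considered.

\begin{lemma}\label{normal}
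By these operations, a convex polynomial that is not affine on any line can be reduced to the form
\begin{equation}\label{form}
f(x,z)=g(x)+|z|^2,\qquad x\in\R^k,\ z\in\R^l,\qquad g(x)\geqslant C^{-1}\|x\|^{\kappa}-C,\quad\kappa>2.
\end{equation}
\end{lemma}

\textbf{Proof.} Let $L=\{v: f(sv)=O(s^2)\text{ as }s\to\infty\}$. By convexity, $L$ is a subspace. For $v\in L\setminus0$, the inequality $2f(w+sv)\leqslant f(2w)+f(2sv)$ gives
$$f(w+sv)=b(w)s^2+b_1(w)s+f(w),\qquad 0<b(w)\leqslant2b(0).$$
The polynomial $b$ is bounded, hence constant. The right-hand side is convex in $w$ for every real $s$, so $b_1$ is affine. Completing the square along $L$ gives $f=g(x)+|z|^2$, where $g$ is convex and has degree greater than $2$ on every line through the origin.

Subtracting an affine function, assume that $g\geqslant g(0)=0$. Write $g(sv)=\sum g_j(v)s^j$ for $\|v\|=1$. This polynomial increases for $s\geqslant0$. All norms on polynomials of bounded degree are equivalent, so $Cg(sv)\geqslant\sum|g_j(v)|s^j$. The sum $\sum_{j\geqslant3}|g_j(v)|$ does not vanish on the unit sphere, and \eqref{form} holds with $\kappa=3$. $\Box$

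For a conoid and a hyperplane $c=t+\omega\cdot w$, put $T=t+\omega\cdot w-f(w)$ and $T_+=\max(T,0)$.

\begin{proposition}\label{moments}
A conoid is stably integrable if and only if the function $\int_{T\geqslant0}a(w)\,dw$ of $(\omega,t)$ is algebraic for every real polynomial $a$.
\end{proposition}

\textbf{Proof.} Integrate over the $2j$ added variables. Up to a constant factor and a polynomial shift of $t$, the volume function of the stabilization is $V_j=\int T_+^{j+1}dw$. If $|\alpha|=j$, then
$$\partial_\omega^\alpha\partial_tV_j=(j+1)!\int_{T\geqslant0}w^\alpha dw.$$
Conversely, $V_j$ is a combination of such integrals with polynomial coefficients. $\Box$

\begin{proposition}\label{suff}
Let $f$ have the form \eqref{form} with even $l$. If $k=1$, or if $k$ is odd and $g=\varphi(|x|^2)$, then the conoid of $f$ is stably integrable.
\end{proposition}

\textbf{Proof.} Let $\omega=(\xi,\zeta)$ and $t'=t+|\zeta|^2/4$. The integral of a polynomial over a ball of even dimension is a polynomial in the center and the squared radius. Integration over $z$ therefore leaves the integral of a polynomial in $x$ over the set $\{g(x)\leqslant t'+\xi\cdot x\}$. For $k=1$ this is an alternating sum of values of a polynomial at algebraic endpoints.

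Let $k\geqslant3$ be odd and $\xi\neq0$. Average the integrand over the rotations fixing $\xi$, and pass to the variables $s=\xi\cdot x/\|\xi\|$ and $u=|x|^2$. The measure $dx$ becomes a constant multiple of $(u-s^2)^{(k-3)/2}du\,ds$. We obtain the integral of a polynomial in $s,u$, with algebraic coefficients, over the plane region
$$u\geqslant s^2,\qquad\|\xi\|\,s\geqslant\varphi(u)-t'.$$
Both boundary curves are graphs of polynomials. By Green's formula, the integral is a sum of values of polynomials at the intersection points of these curves. $\Box$

\begin{example}\label{differ}\rm
For $f=x^2+(1+x^2)^7y^2+z^2$ on $\R^3$, the volume function is proportional to
$$\int(1+x^2)^{-7/2}\,\Theta_+^2\,dx,\qquad\Theta=t+\xi x-x^2+\frac{\eta^2}{4(1+x^2)^7}+\frac{\zeta^2}4.$$
The form $(1+x^2)^{-7/2}\Theta^2dx$ has no residues on the conic $v^2=1+x^2$, so this conoid is integrable. Adding two squares replaces $\Theta^2$ by $\Theta^3$ and creates residues at infinity, so it is not stably integrable.
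\end{example}

Throughout Sec.~\ref{top}--\ref{one} we assume that $f$ has the form \eqref{form} with $k\geqslant1$, that $N=k+l\geqslant3$ is odd, and that the conoid of $f$ is stably integrable. Convexity is not assumed.

\section{Topology of a non-singular level set}\label{top}

We consider the linear deformation $f_\xi=f-\xi\cdot x$, $\xi\in\C^k$, and its complex level sets $Y(\xi,t)=\{f_\xi=t\}\subset\C^N$. We describe their homology (Sec.~\ref{bundle}) and construct a class that is single-valued for large $|t|$ (Sec.~\ref{petr}).

\subsection{The bundle of level sets and its periods}\label{bundle}

The map $\nabla g:\R^k\to\R^k$ is onto, so its complexification is dominant. Over a Zariski-open set $B\subset\C^k$ it is a finite unramified covering, of degree $\mu$ say. For $\xi\in B$, the function $f_\xi$ has $\mu$ Morse critical points $(x^{(j)},0)$. Their critical values $t_j(\xi)$ satisfy
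\begin{equation}\label{leg}
dt_j=-x^{(j)}\cdot d\xi.
\end{equation}
Hence we can shrink $B$ so that the $t_j$ are distinct. We take $B$ invariant under conjugation. The {\em discriminant} $\Sigma=\{(\xi,t_j(\xi))\}\subset B\times\C$ is smooth and connected, being isomorphic to $(\nabla g)^{-1}(B)$. Put $U=(B\times\C)\setminus\Sigma$.

Locally uniformly in $\xi\in B$, the norm $\|\nabla f_\xi\|$ is bounded away from zero outside a compact set; that is, $f_\xi$ is {\em tame}. The lifts of $\partial_t$ and $\partial_{\xi_i}$ along the conjugate gradient grow at most linearly, so the family $Y(\xi,t)$ is locally trivial at infinity and forms a fiber bundle over $U$. By Broughton's theorem on tame polynomials~\cite{Br}, its fiber $Y$ is homotopy equivalent to a bouquet of $\mu$ spheres of dimension $N-1$. A distinguished system of paths on a line $\{\xi\}\times\C$ gives a basis of vanishing cycles of the group $H=H_{N-1}(Y;\Z)$.

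Let $\langle\cdot,\cdot\rangle$ be the intersection form on $H$ multiplied by $(-1)^{(N-1)/2}$. It is symmetric, and $\langle\Gamma,\Gamma\rangle=\chi(\Gamma)$ for a compact oriented real level set $\Gamma$. A simple loop around $\Sigma$ acts by the Picard--Lefschetz reflection
$$\gamma\mapsto\gamma-\langle\gamma,\Delta\rangle\Delta,\qquad\langle\Delta,\Delta\rangle=2,$$
where $\Delta$ is the vanishing cycle (see~\cite{AVG}). Let $G$ be the image of $\pi_1(U)$ in the group of isometries of $H$. Since $\Sigma$ is connected, all vanishing cycles lie in one $G$-orbit up to sign.

For a real polynomial $a(x,z)$, choose a real polynomial form $\eta_a$ with $d\eta_a=a\,dx\wedge dz$. The {\em period} $J_a(\gamma)=\int_\gamma\eta_a$ is a germ of a holomorphic function on $U$. For the real level set, oriented as a boundary, it equals
$$J_a(\xi,t)=\int_{f_\xi\leqslant t}a\,dx\,dz,$$
which is algebraic by Proposition~\ref{moments}. The complex cohomology of a smooth affine variety is spanned by polynomial forms~\cite{Gr}. Hence finitely many periods $J_a$ separate the rational homology classes of any given non-singular level set.

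\begin{lemma}\label{finite}
The group $G$ is finite, and the form $\langle\cdot,\cdot\rangle$ is positive definite.
\end{lemma}

\textbf{Proof.} Take a real $\xi\in B$, and take $t$ slightly greater than the minimum of $f_\xi$ on $\R^N$. The real level set is then a vanishing cycle $\Delta$. Its periods are algebraic, so the orbit $G\Delta$ is finite. This orbit generates $H$, so $G$ is finite.

Choose a $G$-invariant Euclidean product $(\cdot,\cdot)$ on $H\otimes\R$. The Picard--Lefschetz reflections are orthogonal for it, which gives $\langle\gamma,\Delta\rangle=2(\gamma,\Delta)/(\Delta,\Delta)$ for every vanishing cycle $\Delta$. The number $(\Delta,\Delta)$ does not depend on $\Delta$, so the two forms are proportional. $\Box$

Thus $H$ is an orthogonal sum of root lattices of types $A$, $D$, $E$. Its {\em roots} are the vectors of square $2$.

\subsection{The Petrovsky cycle at large values}\label{petr}

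Put $\kappa'=\kappa/(\kappa-1)$. The inequality $\kappa'<2$ will be essential.

\begin{lemma}\label{cont}
There is a function $R(\xi)=C(1+\|\xi\|)^{\kappa'}$ with the following property. For every $a$, the function $J_a(\xi,e^\tau)$, taken for small real $\xi$ and large real $\tau$, extends holomorphically to
$$\mathcal D=\{(\xi,\tau)\in\C^k\times\C:\ |e^\tau|>R(\xi)\}.$$
The extension is real at real points.
\end{lemma}

\textbf{Proof.} A complex polynomial is a locally trivial fibration outside a finite set of values~\cite{Ve}. Choose $t_0>0$ so that this set for $f$ lies in the disk $|t|<t_0$. Let $\Gamma_\tau\subset\{f=e^\tau\}$, $\operatorname{Re}\tau\geqslant\log t_0$, be the transport of the real level set. Its periods continue the algebraic functions $J_a(0,t)$. Finitely many of them separate the classes, so the rational class of $\Gamma_\tau$ is periodic in $\tau$ with some period $2\pi im$.

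Fix $a$. For real $t\to+\infty$, \eqref{form} gives $J_{ax^\alpha}(0,t)=O(t^{b+|\alpha|/\kappa})$, where $b$ depends only on $a$. An algebraic function has a Puiseux expansion at infinity, so the same estimate holds on all $m$ sheets. On the line $\operatorname{Re}\tau=\log t_0$ the classes $\Gamma_\tau$ are represented by cycles of bounded volume in a fixed compact set. There we have $|J_{ax^\alpha}|\leqslant C_aC^{|\alpha|}$, with $C$ independent of $a$. The maximum principle now gives
$$|J_{ax^\alpha}(0,t)|\leqslant C_aC^{|\alpha|}|t|^{b+|\alpha|/\kappa}\qquad(|t|\geqslant t_0)$$
on all sheets, after increasing the constants.

Since $\partial_{\xi_i}J_a=\partial_tJ_{ax_i}$, the Taylor series of $J_a$ in $\xi$ is
$$J_a(\xi,t)=\sum_\alpha\frac{\xi^\alpha}{\alpha!}\,\partial_t^{|\alpha|}J_{ax^\alpha}(0,t).$$
Apply Cauchy's estimate on the disk of radius $|t|/2$ centered at $t$. It shows that the series converges when $|t|\geqslant2t_0$ and $\|\xi\|\,|t|^{1/\kappa-1}$ is less than a constant independent of $a$. Its coefficients are real for real $\tau$. $\Box$

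Let $\mathcal D^\circ$ be the set of $(\xi,\tau)\in\mathcal D$ with $(\xi,e^\tau)\in U$. It is connected. Transport the real level set over $\mathcal D^\circ$, starting at a point with small real $\xi$ and large real $\tau$. Its periods are single-valued by Lemma~\ref{cont}. We therefore obtain a single-valued flat family of classes
$$\Pi(\xi,\tau)\in H_{N-1}(Y(\xi,e^\tau)),\qquad(\xi,\tau)\in\mathcal D^\circ,$$
called the {\em Petrovsky class}. It has three properties.

1) $\Pi$ is a root. Indeed, for large $t$ the set $\{f\leqslant t\}$ is a compact manifold of odd dimension and a deformation retract of $\R^N$. Its boundary therefore has Euler characteristic $2$.

2) For real $(\xi,\tau)$, the class $\Pi$ is invariant under complex conjugation, because its periods are real.

3) For $\xi\in B$ and large $\operatorname{Re}\tau$ we have $\Pi(\xi,\tau+2\pi i)=M\Pi(\xi,\tau)$. Here $M$ is the monodromy at infinity on the line $\{\xi\}\times\C$, the product of the $\mu$ reflections in a distinguished basis.

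\section{The monodromy group}\label{group}

In this section we determine the lattice $H$ and deduce a bound for all complex critical values.

\begin{lemma}\label{irr}
The root lattice $H$ is irreducible.
\end{lemma}

\textbf{Proof.} For $\xi\in B$ and large $\operatorname{Re}\tau$, take the irreducible summand containing $\Pi(\xi,\tau)$. Reflections in roots preserve every summand. So this summand extends to a local subsystem over $U\cap(\{\xi\}\times\C)$. Since $\Pi$ is flat and single-valued in $\xi$, these subsystems form a local subsystem over $U$. Thus the summand is $G$-invariant. It contains one vanishing cycle, and hence all of them. $\Box$

\subsection{Complex conjugation on a level set without real points}\label{conj}

Let $(\xi,t)\in U$ be real, with $t$ less than the minimum of $f_\xi$ on $\R^N$. Complex conjugation acts freely on $Y(\xi,t)$. It preserves the orientation, because $N-1$ is even. Let $\sigma$ be the induced isometry of $H$.

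\begin{lemma}\label{smith}
a) $\operatorname{tr}\sigma=-1$. b) The number $\langle\gamma,\sigma\gamma\rangle$ is even for every $\gamma\in H$. c) The number $\mu$ is odd, and the operator $1+\sigma$ has rank $(\mu-1)/2$ on $H/2H$.
\end{lemma}

\textbf{Proof.} a) The Lefschetz number $1+\operatorname{tr}\sigma$ is zero.

b) The intersection points of a generic cycle with its conjugate come in conjugate pairs; cf.~\cite{Ar71}.

c) The spectral sequence $H^p(\Z/2;H^q(Y;\F_2))$ has only the rows $q=0$ and $q=N-1$. It converges to the cohomology of the finite-dimensional manifold $Y/\sigma$. For large $p$ this gives
$$H^p(\Z/2;H^{N-1}(Y;\F_2))\simeq H^{p+N}(\Z/2;\F_2)=\F_2.$$
Every finite $\F_2[\Z/2]$-module is a sum of free modules and trivial one-dimensional modules. So $H^{N-1}(Y;\F_2)$ has exactly one trivial summand, and the same holds for its dual $H/2H$. $\Box$

\begin{proposition}\label{typeA}
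The lattice $H$ has type $A_{h-1}$, where $h=\mu+1$ is even.
\end{proposition}

\textbf{Proof.} Since $\mu$ is odd, we only have to exclude $D_\mu$ with odd $\mu\geqslant5$, and $E_7$.

The lattice $D_\mu$ consists of the vectors in $\Z^\mu$ with even sum of coordinates, and $\sigma$ is a signed permutation of the basis $e_1,\dots,e_\mu$. As $\mu$ is odd, it fixes some index $i$. If it moved an index $j$, we would have $\langle e_i+e_j,\sigma(e_i+e_j)\rangle=\pm1$, contrary to b). Hence $\sigma$ is diagonal and $(1+\sigma)H\subset2\Z^\mu$. The group $2\Z^\mu/2H$ has order $2$, which contradicts c).

For $E_7$, the radical of the form on $H/2H$ is generated by the class $\varrho$ of twice a minuscule weight. This vector has square $6$. So the quadratic function $q(\gamma)=\langle\gamma,\gamma\rangle/2\bmod2$ on $H/2H$ satisfies $q(\varrho)=1$. By b), the form $\langle\gamma,(1+\sigma)\gamma'\rangle\bmod2$ is alternating, so its rank is even. By c), the operator $1+\sigma$ has rank $3$. Therefore $\varrho$ lies in its image. But by b),
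$$q((1+\sigma)\gamma)\equiv\langle\gamma,\gamma\rangle+\langle\gamma,\sigma\gamma\rangle\equiv0\pmod2.\quad\Box$$

We realize $A_{h-1}$ as the set of vectors in $\Z^h$ with zero sum of coordinates. On a line $\{\xi\}\times\C$, the reflections in a distinguished basis are $h-1$ transpositions. They are the edges of a tree on $h$ vertices, since the corresponding roots are linearly independent. Hence their product $M$ is a cycle of length $h$.

\subsection{Growth of the critical values}

\begin{lemma}\label{growth}
For every $\xi\in B$, all critical values of $f_\xi$ satisfy $|t_j(\xi)|\leqslant R(\xi)$. Moreover, $h\geqslant4$.
\end{lemma}

\textbf{Proof.} Suppose that a critical value $t_j$ of maximal modulus has $|t_j|>R(\xi)$. Let $\Delta$ be the cycle vanishing along the radial ray from infinity to $t_j$. All logarithms of $t_j$ belong to $\mathcal D$. The class $\Pi$ is single-valued near each of them, so $\langle M^m\Pi,\Delta\rangle=0$ for all $m\in\Z$.

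Write $\Pi=e_a-e_b$ and $\Delta=e_{a'}-e_{b'}$. Since $M$ is an $h$-cycle, some power $M^m$ sends $e_a$ to $e_{a'}$. Then $\langle M^m\Pi,\Delta\rangle\geqslant1$, a contradiction.

If $h=2$, the only critical value is a holomorphic function on $B$ of growth order $\kappa'<2$. It is therefore affine. By \eqref{leg}, the critical point would not depend on $\xi$, which is impossible. $\Box$

\section{Reduction to a polynomial of one variable}\label{one}

\subsection{The covering defined by the root lattice}

For $h\geqslant4$, each isometry of $A_{h-1}$ is uniquely a permutation multiplied by $\pm1$. So the $h$ indices form a covering of $U$, and the root $\Pi=e_a-e_b$ marks an unordered pair of its sheets.

Fix $\xi\in B$. Over the line $\{\xi\}\times\C$, this covering has $h-1$ simple branch points and is totally ramified at infinity. By the Riemann--Hurwitz formula it has genus zero. It is therefore given by a polynomial
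$$t=p_\xi(r)=r^h+a_2(\xi)r^{h-2}+\dots+a_h(\xi)$$
with critical values $t_1(\xi),\dots,t_{h-1}(\xi)$. The coordinate $r$ is determined up to an $h$-th root of unity. We normalize it by requiring that $r\sim e^{\tau/h}$ on one of the two marked sheets, as $\operatorname{Re}\tau\to+\infty$.

We use two standard properties of the Lyashko--Looijenga map~\cite{Lo}. A polynomial of this form with distinct critical values is locally a holomorphic function of these values. Also, $|a_j|\leqslant C\max_i|t_i|^{j/h}$, since the map is quasi-homogeneous and $r^h$ is the only such polynomial with all critical values zero. By Lemma~\ref{growth},
\begin{equation}\label{bound}
|a_j(\xi)|\leqslant C(1+\|\xi\|)^{\kappa'j/h}.
\end{equation}

\begin{lemma}\label{real}
For real $\xi\in B$, the polynomial $p_\xi$ is real. For all $\xi\in B$, we have $r\sim-e^{\tau/h}$ on the second marked sheet. In particular, $p_\xi$ is determined up to the substitution $r\mapsto-r$.
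\end{lemma}

\textbf{Proof.} Let $\xi$ be real. Conjugation maps the homology of $Y(\xi,t)$ to that of $Y(\xi,\bar t)$ by a permutation multiplied by a sign. This sign does not depend on $t$, because the monodromy on the line consists of permutations.

Take $t$ as in Sec.~\ref{conj}, and let $\nu$ be the number of fixed indices. If one index $i$ were fixed and another index $j$ were not, the root $e_i-e_j$ would violate Lemma~\ref{smith}b. So $\nu=0$ or $\nu=h$. By Lemma~\ref{smith}a, $\pm(\nu-1)=-1$. As $h\geqslant4$, the sign is plus.

For large real $\tau$ the class $\Pi=e_a-e_b$ is invariant under conjugation. Since the sign is plus, conjugation fixes both marked sheets. The induced involution of the $r$-line has the form $r\mapsto\epsilon\bar r$ with $\epsilon^h=1$. The first marked sheet gives $\epsilon=1$, so $p_\xi$ is real. Then $r$ is real on the second marked sheet too, and $r\sim-e^{\tau/h}$ there. This last property is locally constant in $\xi$, and $B$ is connected. $\Box$

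\begin{lemma}\label{coef}
One of the following holds.

1) There is a branch of $p_\xi$ whose coefficients are affine functions of $\xi$.

2) We have
\begin{equation}\label{model}
p_\xi(r)=P(r^2)-\xi\cdot X(r^2)-\sqrt{q(\xi)}\,O(r).
\end{equation}
Here $q\geqslant0$ is a real polynomial of degree $2$ that is not a square. The polynomials $P$, $O$ and the vector polynomial $X$ are real, $P$ is monic of degree $h/2$, $\deg X<h/2$, and $O$ is odd and non-zero with $\deg O<h/2$.
\end{lemma}

\textbf{Proof.} For even $j$, the function $a_j$ is single-valued on $B$. By \eqref{bound}, the removable singularity theorem and Liouville's theorem, it is a real affine function. In the same way, for odd $i$ and $j$ the product $a_ia_j$ is a real polynomial of degree less than $4$. By Lemma~\ref{real}, $a_j^2\geqslant0$ on $\R^k$, so $\deg a_j^2\leqslant2$.

If all odd coefficients vanish, 1) holds. Otherwise, let $q$ be the square of a non-zero odd coefficient. If $q$ is the square of a polynomial, every odd $a_j$ is a rational function with polynomial square of degree at most $2$, and again 1) holds.

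If $q$ is not a square, it is square-free of degree $2$. For odd $j$ the polynomial $qa_j^2$ is a square, so $a_j$ is a real constant multiple of $\sqrt q$. For $j\leqslant h/2$ the exponent in \eqref{bound} is less than $1$, so this constant is zero. $\Box$

\subsection{The main theorem}\label{main}

\begin{theorem}\label{T1}
Let $f$ have the form \eqref{form} with $k\geqslant1$ and odd $N=k+l$. The conoid of $f$ is stably integrable if and only if either $k=1$, or $k$ is odd and $g$ can be reduced to the form $\varphi(|x|^2)$ by an affine change of $x$ and the addition of an affine function.
\end{theorem}

\textbf{Proof.} Sufficiency is Proposition~\ref{suff}. For necessity we may assume that $N\geqslant3$.

Let $x\in(\nabla g)^{-1}(B)$ and $\xi=\nabla g(x)$. There is a unique critical point $r$ of $p_\xi$ with critical value $g(x)-\xi\cdot x$. By \eqref{leg},
\begin{equation}\label{inverse}
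x=-(\partial_\xi p_\xi)(r),\qquad g(x)=p_\xi(r)+\xi\cdot x.
\end{equation}
In case 1) of Lemma~\ref{coef}, the first formula puts a dense open subset of $\C^k$ on a curve. Hence $k=1$. It remains to consider case 2).

{\em Step 1: the function $u$.} The number $u=r^2$ is a single-valued holomorphic function of $x$ on $(\nabla g)^{-1}(B)$. By \eqref{bound} it is bounded by a power of $1+\|x\|$, so it is a polynomial.

For real $x$, the polynomial $p_\xi$ is real, its critical values are distinct, and the value $p_\xi(r)$ is real. So $r$ is real, and $u\geqslant0$ on $\R^k$. The $h-1\geqslant3$ critical points of $p_\xi$ have at least two different squares, so $u$ is not constant. Therefore $e=\deg u\geqslant2$.

{\em Step 2: the quadric $q$.} By a linear change of $x$ and the addition of a linear function to $g$, we arrange that $q=\xi_1^2+\dots+\xi_m^2+c_0$ with $c_0\geqslant0$. Put $\theta=O(r)/\sqrt{q(\xi)}$. This is a single-valued function of $x$, because $r$ and $\sqrt q$ change sign together. By \eqref{model} and \eqref{inverse},
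$$x=X(u)+\theta\,(\xi_1,\dots,\xi_m,0,\dots,0).$$
If $m<k$, then $x_k=X_k(u(x))$, which is impossible as $e\geqslant2$. So $m=k$. Write $O(r)^2=\Psi(r^2)$, where $\deg\Psi<h/2$. We obtain
\begin{equation}\label{three}
x=X(u)+\theta\,\nabla g,\qquad\theta^2\bigl(|\nabla g|^2+c_0\bigr)=\Psi(u),\qquad g=P(u)-c_0\theta.
\end{equation}

Suppose that $c_0>0$, and let $d=\deg g$. By the third equation, $\theta$ is a real polynomial. By the second, it is non-zero and $2\deg\theta+2(d-1)<eh/2$. Thus $\deg\theta<eh/2=\deg P(u)$, and the third equation gives $d=eh/2$. Then $2(d-1)<d$, which is impossible. So $c_0=0$.

{\em Step 3: rotational symmetry.} Now $g=P(u)$, and by \eqref{three} the polynomial
$$E(x,v)=|x-X(v)|^2-\Psi(v)$$
vanishes at $v=u(x)$. Hence $E=(v-u(x))E_1(x,v)$ for a polynomial $E_1$. The degree of $E$ in $x$ is $2$, while $e\geqslant2$. So $e=2$ and $E_1$ does not depend on $x$. Comparing the quadratic parts in $x$, we see that the quadratic part of $u$ is proportional to $|x|^2$. After a translation of $x$ we have $g=\varphi(|x|^2)$.

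{\em Step 4: the parity of $k$.} Apply the results of Sec.~\ref{top}--\ref{one} to the normalized polynomial $\varphi(|x|^2)+|z|^2$, where $\varphi$ may be taken monic of degree $\nu\geqslant2$. The marked sheets are $r\sim\pm e^{\tau/h}$, and $M$ multiplies $e^{\tau/h}$ by $e^{2\pi i/h}$. As $h\geqslant4$, it moves the marked pair to a disjoint pair. Hence $\langle\Pi,M\Pi\rangle=0$.

We now compute this number geometrically. Divide $x$ by $e^{\tau/2\nu}$ and $z$ by $e^{\tau/2}$. For small $\xi$ and large $\operatorname{Re}\tau$, the level set becomes, on compact sets, a small perturbation of $\{|x|^{2\nu}+|z|^2=1\}$. The class $\Pi$ is represented by a perturbation of the real sphere $\Gamma$ in this hypersurface. The class $M\Pi$ is represented by a perturbation of the image $\Gamma'$ of $\Gamma$ under the map $(x,z)\mapsto(e^{\pi i/\nu}x,-z)$.

Suppose that $k$ is even, so that $l$ is odd. Since $e^{\pi i/\nu}$ is not real, $\Gamma$ and $\Gamma'$ intersect cleanly along the sphere $S^{l-1}=\Gamma\cap\{x=0\}$, with excess bundle $i\,TS^{l-1}$. For $l\geqslant3$ their intersection number is $\pm\chi(S^{l-1})=\pm2$. For $l=1$ there are two transversal intersection points. They have the same sign, because the holomorphic involution $z\mapsto-z$ exchanges them and reverses the orientations of both cycles. In both cases $\langle\Pi,M\Pi\rangle=\pm2$, a contradiction. $\Box$

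The first theorem of the Introduction follows from Lemma~\ref{normal} and Theorem~\ref{T1}. The remaining case $k=0$ is the paraboloid. It belongs to the first family and is stably integrable by the proof of Proposition~\ref{suff}.

\section{Convex domains in spaces of odd dimension}\label{odd}

Let $n=N+1\geqslant3$ be odd. Let $\Upsilon\subset\R^n$ be a closed unbounded convex domain with smooth semi-algebraic boundary, containing no line, and let $K$ be its asymptotic cone. Denote by $\Omega$ the open cone of linear forms that are positive on $K\setminus0$. For $\omega\in\Omega$ put
$$m(\omega)=\min_{w\in\Upsilon}\omega\cdot w,\qquad V(\omega,t)=\operatorname{Vol}\bigl(\Upsilon\cap\{\omega\cdot w\leqslant t\}\bigr).$$
The function $m$ is concave and semi-algebraic. The boundary $\partial\Upsilon$ is connected and real analytic, and it is Zariski dense in an irreducible hypersurface $\Xi\subset\C^n$ (\cite{BCR}, Propositions 8.1.8 and 8.4.1). The function $V$ is real analytic on the connected set $\{t>m(\omega)\}$.

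\subsection{Polynomiality in a pencil of parallel hyperplanes}

The proof of the next lemma is Shan's~\cite{Sh}. His results are stated for bounded bodies, so we repeat the argument, which uses only small caps.

\begin{lemma}\label{shan}
If $V$ is algebraic, then for $t\geqslant m(\omega)$ it is a polynomial in $t$ of degree at most $n$.
\end{lemma}

\textbf{Proof.} Let $\pi:A\to\overline\Xi\subset\C\mathbb P^n$ be a resolution that is an isomorphism over the smooth part of $\Xi$. Choose it so that the preimage $D$ of the hyperplane at infinity has normal crossings. The preimage $Z$ of a generic hyperplane is a smooth projective variety of odd dimension $n-2$, transversal to the strata of $D$.

By Sard's lemma, $\partial\Upsilon$ has points of positive curvature, so the dual variety $\Xi^*$ is a hypersurface. By biduality, $\Xi^*$ is not dual to any proper subvariety of $\overline\Xi$. Hence the preimage of a generic tangent hyperplane has exactly one singular point, which is Morse, and is transversal to the strata of $D$.

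Take a generic $\omega\in\Omega$ and $t$ slightly greater than $m(\omega)$. The real section of $\partial\Upsilon$ is the corresponding vanishing cycle $\Delta\subset Z\setminus D$. By Stokes' formula, $\partial_tV$ is the period $I(\Delta)$ of a polynomial $(n-2)$-form, and it is non-zero. Suppose that a monodromy image $\Delta'$ of $\Delta$ had intersection number $b\neq0$ with $\Delta$. Then the Picard--Lefschetz formula would give infinitely many branches $I(\Delta')+jbI(\Delta)$, $j\in\Z$. So the span $E\subset H_{n-2}(Z;\Q)$ of the orbit of $\Delta$ is orthogonal to $\Delta$.

The monodromy representation of a smooth projective family over an algebraic base is semisimple (\cite{De}, 4.2.6). Let $E'$ be an invariant complement to $E$. For $\gamma\in E'$, the Picard--Lefschetz variation $\pm(\gamma\cdot\Delta)\Delta$ lies in $E\cap E'=0$. So $\Delta$ is orthogonal to $E'$ as well, and $\Delta=0$ in $H_{n-2}(Z;\Q)$ by Poincar\'e duality. It follows that in $Z\setminus D$ the cycle $\Delta$ is rationally homologous to a cycle in an arbitrarily small neighborhood of $D$.

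The preimages $Z_t$ of the hyperplanes $\omega\cdot w=t$ all have the same intersection with $D$. By Bertini's theorem, for generic $\omega$ they are transversal to the strata of $D$ for every $t\in\C$. So near $D$ this family is trivial over any disk in $\C$, and $I(\Delta)$ extends to an entire function of $t$. An entire algebraic function is a polynomial. Since $V=O(t^n)$, we get $\partial_t^{n+1}V=0$ on an open set, and hence on the whole set $\{t>m(\omega)\}$. $\Box$

\subsection{The asymptotic cone}

\begin{theorem}\label{T2}
If $\Upsilon$ is algebraically integrable, then $k=\dim K$ is odd. If $k=1$, then $\partial\Upsilon$ is an elliptic paraboloid. Every odd $k\leqslant n$ occurs.
\end{theorem}

\textbf{Proof.} By Lemma~\ref{shan}, $V=\sum_{j\leqslant n}c_j(\omega)(t-m(\omega))^j/j!$ for $t\geqslant m(\omega)$, with algebraic coefficients $c_j$. Therefore
\begin{equation}\label{laplace}
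\int_\Upsilon e^{-\omega\cdot w}dw=e^{-m(\omega)}\Phi(\omega),
\end{equation}
where $\Phi=\sum c_j$ is positive and algebraic. We may assume that $k<n$. Choose coordinates $w=(y,z)\in\R^k\times\R^{n-k}$ such that $K$ spans $\R^k$. Write $\omega=(\xi,\zeta)$, and fix $\xi$ with $(\xi,0)\in\Omega$. Then $(\xi,\zeta)\in\Omega$ for all real $\zeta$.

{\em Step 1: $m$ is quadratic in $\zeta$.} Restrict \eqref{laplace} to a real line $\zeta=\zeta_0+s\zeta_1$. The left-hand side is an entire function $\ell(s)$, and
\begin{equation}\label{ridge}
|\ell(s)|\leqslant\ell(\operatorname{Re}s).
\end{equation}
The function $\ell'/\ell$ is meromorphic on $\C$. On an interval it equals $-m'+\Phi'/\Phi$, so it is algebraic, and hence rational. Thus $\ell=Qe^P$ with real polynomials $P$ and $Q$. The function $e^{m+P}=\Phi/Q$ is algebraic. The exponential of a non-constant algebraic function is transcendental, so the continuous function $m+P$ is constant.

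In particular, $P$ is convex. If $d=\deg P\geqslant3$, then the leading coefficient of $P$ is positive, and \eqref{ridge} fails for large $s$ on the ray $\arg s=2\pi/d$. This is the argument of~\cite{Ma}. So $m(\xi,\zeta)$ has degree at most $2$ on every line, and it is a quadratic polynomial in $\zeta$.

{\em Step 2: growth of the volume.} Put $F(z)=\min\{\xi\cdot y:(y,z)\in\Upsilon\}$, with $F(z)=+\infty$ if this set is empty. This is a closed convex function, and its Legendre transform is $-m(\xi,-\zeta)$. It is finite on an open set, so this quadratic polynomial is non-degenerate. Hence $F$ is a quadratic polynomial on all of $\R^{n-k}$, with positive definite quadratic part. If $k=1$, then $\Upsilon=\{\xi y\geqslant F(z)\}$ is bounded by a paraboloid.

For any $k$ and large $t$, the set $\Upsilon\cap\{\xi\cdot y\leqslant t\}$ lies in the region $\|y\|\leqslant Ct$, $\|z\|\leqslant C\sqrt t$. Over each $z$ with $F(z)\leqslant t/2$, it contains a translate of $K\cap\{\xi\cdot y\leqslant t/2\}$. So $V((\xi,0),t)$ lies between two positive multiples of $t^{k+(n-k)/2}$. It is a polynomial in $t$, so $n-k$ is even and $k$ is odd.

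{\em Step 3: examples.} For odd $k$, let $\Upsilon_0\subset\R^k$ be the convex domain $y_1\geqslant(1+y_2^2+\dots+y_k^2)^{1/2}$. A Lorentz transformation shows that its volume function $V_0$ is a polynomial in $t$, with algebraic coefficients, above its minimum. The domain
$$\Upsilon=\{(y,z):\ y_1\geqslant(1+y_2^2+\dots+y_k^2)^{1/2}+|z|^2\}$$
is smooth and convex, and has the same asymptotic cone as $\Upsilon_0$. Its volume function is $\int V_0(\xi,\,t-\zeta\cdot z-\xi_1|z|^2)\,dz$. This is the integral of a polynomial over a ball with algebraic center and radius, so it is algebraic. $\Box$

\begin{corollary}\label{fin}
Let $g$ be a convex polynomial in $k\geqslant1$ variables satisfying the growth condition in \eqref{form}. If $g$ is not among the polynomials listed in Theorem~\ref{T1}, then the conoid of $g(x)+z_1^2+\dots+z_l^2$ is algebraically integrable for at most finitely many $l$.
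\end{corollary}

\textbf{Proof.} The asymptotic cone of a conoid is a ray, and $\deg g>2$. So for even $k+l$ the conoid is not integrable, by Theorem~\ref{T2}. For odd $k+l$, Theorem~\ref{T1} shows that one of the functions $V_j$ from the proof of Proposition~\ref{moments} is not algebraic. Since $\partial_tV_{j+1}=(j+2)V_j$, none of the later ones is algebraic. $\Box$

\end{document}
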